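\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\capa}{\operatorname{cap}}

\title{\textbf{Ray-Knight Inequalities and Concentration of Local Times without Symmetry}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we show that the Gaussian content of the Ray-Knight theorems survives, in the form of inequalities between laws, for Markov processes that are neither continuous nor symmetric. For a spectrally negative L\'evy process, the probability that the local times at first passage stay below an arbitrary barrier lies between the same probabilities for the squared moduli of two explicit planar Gaussian processes. The three processes have the same marginals, and for Brownian motion the bounds coincide and give the first Ray-Knight theorem. For every recurrent Markov process with local times, we prove two-sided versions of the second theorem and a Slepian inequality. Finally, we prove a dimension-free concentration inequality for the maximum of the permanental vector of an arbitrary Green matrix. This maximum is asymptotically deterministic if and only if its mean is large compared with the diagonal of the matrix, and its first order is then the same for every index.
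\bigskip

\noindent {\sc Key words}: Local times, L\'evy processes, Ray-Knight theorem, Permanental processes, Gaussian comparison, Concentration \\
\noindent MSC 2020 subject classifications: 60J55, 60G51, 60E15.
\end{abstract}

\section{Introduction}

Let $X=(X_t,t\geq 0)$ be a spectrally negative L\'evy process (SNLP) with Laplace exponent $\Psi(\lambda)=\log \E[e^{\lambda X_1}]$. As in \cite{CR}, we suppose that
\begin{itemize}
\item[\textbf{(A)}] $X$ has paths of unbounded variation;
\item[\textbf{(B)}] $X$ does not drift to $-\infty$, that is, $\Psi'(0+)\geq 0$.
\end{itemize}
Its scale function $W$ is the increasing function with Laplace transform $1/\Psi$. It is continuous, vanishes on $(-\infty,0]$ and is continuously differentiable on $(0,\infty)$; see \cite[Ch.~8]{Kyp}. We write $L_t^x$ for the local time of $X$ at level $x$, and
$$\tau_a^+=\inf\{t>0:X_t>a\},\qquad \tau(c)=\inf\{t>0:L_t^0>c\}.$$
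For Brownian motion, the local times at these stopping times are described by the following classical result (see \cite{MRbook}).

\begin{theorem}[Ray-Knight theorems]\label{RK}
Let $X$ be a standard Brownian motion issued from zero.
\begin{itemize}
\item[i)] $(L^{a-z}_{\tau_a^+},z\in[0,a])$ has the law of the squared modulus of a planar Brownian motion issued from zero.
\item[ii)] $(L^z_{\tau(c)},z\geq 0)$ has the law of $(Z_z,z\geq0)$, a squared Bessel process of dimension $0$ issued from $c$.
\end{itemize}
\end{theorem}

Theorem~\ref{RK} says that local times are Markovian in space and that they are related to squares of Gaussian processes. N.~Eisenbaum and H.~Kaspi \cite{EK93} showed that the first property is lost when $X$ has jumps. The second holds for all symmetric Markov processes \cite{EKMRS}, and it gives access to the two main tools of Gaussian theory, comparison and concentration. A SNLP with jumps is neither continuous nor symmetric.

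Several exact descriptions of its local times are nevertheless known. B.~Li and X.~Zhou \cite{LZ} computed their joint Laplace transforms. J.~Contreras and V.~Rivero \cite{CR} described their L\'evy measures and gave Poissonian constructions by excursion theory. W.~Xu \cite{Xu1,Xu2} derived stochastic Volterra equations. For general Markov processes, Eisenbaum and Kaspi \cite{EK09} replaced the Gaussian squares by permanental processes.

Without symmetry, these last processes have in general no Gaussian structure, and inequalities for them are scarce. Eisenbaum \cite{Eis} gave analogues of some Gaussian inequalities for infinitely divisible permanental vectors. M.~Marcus and J.~Rosen proved a Sudakov type lower bound in terms of independent gamma variables \cite{MR17}, and subgaussian upper bounds \cite{MR18}. We know of no earlier dimension-free concentration result for the maximum with a non-symmetric kernel, and of no Slepian inequality for local times themselves.

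Our aim is to recover both tools. Theorems~\ref{first} and~\ref{second} extend the two Ray-Knight theorems as two-sided Gaussian inequalities. Theorem~\ref{slepian} is the Slepian inequality. Our main result is Theorem~\ref{conc}: if $M$ is the maximum of the permanental vector of index one of any Green matrix $u$, and $\sigma^2=\max_x u(x,x)$, then
$$\E|M-\E M|\leq \frac{C\,\E M}{\log(2\E M/\sigma^2)}$$
for a universal constant $C$. It applies in particular to the local times of a SNLP at $\tau_a^+$. It cannot come from a Gaussian isoperimetric inequality, which is false here (Remark~\ref{norms}). We do not obtain the Gaussian rate $\sigma\sqrt{\E M}$, and we do not know whether it holds.

The starting point is borrowed from T.~Royen's proof of the Gaussian correlation inequality \cite{Roy14,Roy15}: a determinant is expanded in principal minors, and each monomial is read as a non-negative mixed derivative of a distribution function. Royen differentiates along a path of covariance matrices. No such path joins a non-symmetric Green matrix to a covariance, and we use an inversion formula instead. For concentration, we then treat the minors of small and of large order separately.

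The paper is organized as follows. Section~\ref{prel} introduces the notation. Sections~\ref{sfirst} and~\ref{ssecond} contain the analogues of the two Ray-Knight theorems, and Section~\ref{sconc} the concentration results. Section~\ref{aux} collects four lemmas, and the remaining proofs are in Section~\ref{proofs}.

\section{Preliminaries on permanental vectors}\label{prel}

Throughout, $V$ is a finite set, and the terms of a sum of random vectors are independent. For random vectors in $\R^V$ we write
$$U\preceq U'\quad\text{if}\quad \PP(U_x\leq b_x,\ x\in V)\geq \PP(U'_x\leq b_x,\ x\in V)\ \text{ for all } b\in\R^V.$$
This is the lower orthant order. It is preserved by adding an independent vector to both sides, and it implies that $\max U$ is stochastically smaller than $\max U'$. For processes, the order is required on all finite sets of indices, and it then extends to countable sets.

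A \emph{test function} is a product $F(\ell)=\prod_x f_x(\ell_x)$, where each $f_x:\R\to[0,1]$ is smooth and non-increasing, with a compactly supported derivative. To prove $U\preceq U'$ it suffices to check that $\E F(U)\geq \E F(U')$ for all test functions. For $J\subset V$, put $D_J=\prod_{x\in J}(-\partial_x)$. Test functions satisfy $D_JF\geq0$ for all $J$.

For a matrix $w$ indexed by $V$, let $w[J]$ be its principal minor on $J$, with $w[\emptyset]=1$. With $\Lambda=\operatorname{diag}(\lambda)$, set
$$P_w(\lambda)=\det(I+w\Lambda)=\sum_{J\subset V}w[J]\prod_{x\in J}\lambda_x .$$
We call $w$ \emph{admissible} if $1/P_w$ is the Laplace transform of a random vector $\psi_w$ in $\R_+^V$. Each coordinate $\psi_w(x)$ is then exponential with mean $w(x,x)$. We use two families of admissible matrices.
\begin{itemize}
\item If $S$ is a real covariance matrix, then $\psi_S=(|\xi_x|^2,x\in V)$, where $\xi=(\eta+i\eta')/\sqrt2$ and $\eta,\eta'$ are independent centered Gaussian vectors with covariance $S$. We call $\xi$ \emph{complex Gaussian with covariance $S$}.
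\item A \emph{Green matrix} is an invertible matrix $u$ with non-negative entries whose inverse $A$ has non-positive entries off the diagonal. For every $\theta>0$, $P_u^{-\theta}$ is the Laplace transform of a vector $\psi_u^\theta$, the permanental vector of index $\theta$ \cite{EK09,MR17}. Thus $\psi_u=\psi_u^1$.
\end{itemize}
If a transient Markov process has local times, then $u(x,y)=\E_x[L_\infty^y]$ is a Green matrix on every finite set $V$. Indeed, $-A$ is the generator of its trace on $V$, the chain obtained by time change with $\sum_{y\in V}L^y$.

We call a Green matrix \emph{balanced} if $Ap\geq0$ and $A^Tp\geq0$ for some vector $p>0$. This holds with $p=1$ when both $-A$ and $-A^T$ generate sub-Markov chains. Every Green matrix has the same principal minors as a balanced one: if $h=u1$, $k=u^T1$ and $H=\operatorname{diag}(\sqrt{h/k})$, then $H^{-1}uH$ is balanced with $p=\sqrt{hk}$.

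The comparison principle used in the rest of the paper is the following.

\begin{proposition}\label{minors}
\begin{itemize}
\item[i)] If $v,w$ are admissible and $v[J]\leq w[J]$ for all $J\subset V$, then $\psi_v\preceq\psi_w$.
\item[ii)] If $u$ is a balanced Green matrix, then $S=(u+u^T)/2$ is positive definite. If $\xi$ is complex Gaussian with covariance $S$, then $|\xi|^2\preceq\psi_u\preceq 2|\xi|^2$.
\end{itemize}
\end{proposition}

\section{First Ray-Knight theorem}\label{sfirst}

We associate two planar Gaussian processes with a SNLP. The first, $(\xi_z,z\geq0)$, is complex Gaussian with stationary increments and covariance
$$\E[\xi_z\overline{\xi_{z'}}]=\tfrac12\big(W(z)+W(z')-W(|z-z'|)\big).$$
Its existence is part of the next theorem. The second is the Volterra process
$$\rho_z=\int_0^z\sqrt{W'(z-s)}\,d\beta_s,$$
where $\beta$ is a complex Brownian motion with $\E|\beta_s|^2=s$.

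\begin{theorem}\label{first}
Let $X$ be a SNLP issued from zero that satisfies {\normalfont\textbf{(A)}} and {\normalfont\textbf{(B)}}, and let $Y_z=L^{a-z}_{\tau_a^+}$. Then, as processes indexed by $z\in(0,a]$,
$$|\xi|^2\ \preceq\ Y\ \preceq\ |\rho|^2\qquad\text{and}\qquad Y\preceq 2|\xi|^2 .$$
The variables $|\xi_z|^2$, $Y_z$ and $|\rho_z|^2$ are all exponential with mean $W(z)$. If $\widetilde Y$ and $\widetilde W$ correspond to a second such process, then $Y\preceq\widetilde Y$ if and only if $W\leq\widetilde W$ on $(0,a]$.
\end{theorem}

For Brownian motion $W(z)=2z$, so $\xi$ and $\rho$ are both standard planar Brownian motions, and we recover Theorem~\ref{RK}~i). For a stable process of index $\alpha\in(1,2)$, $W(z)$ is proportional to $z^{\alpha-1}$. Then $\xi$ and $\rho$ are the two classical planar fractional Brownian motions with Hurst index $(\alpha-1)/2$, of Mandelbrot--Van Ness and of Riemann--Liouville type respectively.

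\begin{rem}
The constant $2$ is optimal, here and in Proposition~\ref{minors}. For $\Psi(\lambda)=\lambda\log(1+\lambda)$, the function $W$ is slowly varying at zero. Take the levels $\varepsilon,2\varepsilon,\dots,n\varepsilon$ and let $\varepsilon\to0$. By \eqref{product} below, $Y/W(\varepsilon)$ converges to $n$ independent standard exponential variables, whose maximum is asymptotic to $\log n$. The covariance of $\xi/\sqrt{W(\varepsilon)}$ tends to $1$ on the diagonal and to $1/2$ elsewhere, so the maximum of its squared modulus is asymptotic to $\frac12\log n$.
\end{rem}

\section{Second Ray-Knight theorem}\label{ssecond}

In this section the direction of the jumps plays no role, and we only assume that
\begin{itemize}
\item[\textbf{(R)}] $X$ is a recurrent Borel right process, every point is regular for itself, and the hitting times satisfy $\PP_x(T_y<\infty)=1$ for all $x,y$.
\end{itemize}
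This covers oscillating SNLPs of unbounded variation, strictly stable processes of index $\alpha>1$, and irreducible recurrent chains in continuous time.

We start $X$ from a point $0$ and normalize local times by $\E[L^y_{\tau(c)}]=c$. Equivalently, $N_0(L_\zeta^y)=1$, where $N_0$ is the excursion measure away from $0$ and $\zeta$ is the lifetime. Fix a finite set $V\not\ni0$, write $L_t=(L_t^x,x\in V)$, and put
$$g(x,y)=\E_x[L^y_{T_0}],\qquad \sigma^2=\max_{x\in V}g(x,x).$$

By the normalization, the counting measure is invariant for the trace of $X$ on $V\cup\{0\}$. The rows and the columns of its generator $Q$ therefore sum to zero. Hence $g=(-Q_V)^{-1}$ is balanced, and
\begin{equation}\label{maxp}
g(x,y)\leq g(x,x)\wedge g(y,y).
\end{equation}
Let $\ee$ be an independent exponential variable with mean $r$. The trace killed at $\tau(\ee)$ has generator $-A$, where $A=-Q+r^{-1}\operatorname{diag}(1_{\{0\}})$. Its Green matrix $g+r$, with entries $g(x,y)+r$, is also balanced. By Cramer's rule,
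\begin{equation}\label{iso}
\E\big[e^{-\langle\lambda,L_{\tau(\ee)}\rangle}\big]=r^{-1}(A+\Lambda)^{-1}(0,0)=\frac{P_g(\lambda)}{P_{g+r}(\lambda)}.
\end{equation}
In other words $L_{\tau(\ee)}+\psi_g\stackrel{(d)}{=}\psi_{g+r}$, a form of the isomorphism in \cite{EK09}. The next theorem compares these vectors with Gaussian ones.

\begin{theorem}\label{second}
Assume {\normalfont\textbf{(R)}}, and let $\xi$ be complex Gaussian with covariance $(g+g^T)/2$.
\begin{itemize}
\item[i)] At an independent exponential local time,
$$|\xi+\sqrt{\ee}|^2\preceq L_{\tau(\ee)}+2|\xi|^2,\qquad L_{\tau(\ee)}+|\xi|^2\preceq|\sqrt2\,\xi+\sqrt{\ee}|^2.$$
\item[ii)] Let $c>0$, let $\mathcal N$ be Poisson with mean $c/\sigma^2$, and let $\xi^{(i)}$, $\psi^{(i)}$ be independent copies of $\xi$, $\psi_g$, independent of $\mathcal N$. Then
$$\sum_{i=1}^{\mathcal N}|\xi^{(i)}|^2\ \preceq\ \sum_{i=1}^{\mathcal N}\psi^{(i)}\ \preceq\ L_{\tau(c)}.$$
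\item[iii)] Let $\eta$ be a real centered Gaussian vector whose covariance $K$ satisfies $K(x,y)\leq g(x,y)$, with equality on the diagonal. Then
$$L_{\tau(c)}\preceq\tfrac12(\eta+\sqrt{2c})_+^2 .$$
One can always take $K(x,y)=g(x,y)g(y,x)/\sqrt{g(x,x)g(y,y)}$.
\end{itemize}
\end{theorem}

In the symmetric case, the generalized second Ray-Knight theorem \cite{EKMRS} gives $L_{\tau(c)}+|\xi|^2\stackrel{(d)}{=}|\xi+\sqrt c|^2$, and i) is its non-symmetric counterpart. The three laws in ii) have the same marginal at every $x$ with $g(x,x)=\sigma^2$. For reversible chains and $K=g$, iii) follows from a stochastic domination due to A.~Zhai \cite{Zhai}.

Local times of two Markov processes can also be compared directly. Let $X'$ be a second process satisfying \textbf{(R)}. Let $x\mapsto x'$ be any map, not necessarily injective, from $V$ to the states of $X'$ other than $0$. We write $g'(x,y)$ and $L'^{\,x}$ for the Green function and local times of $X'$ at the image points. The following is the analogue of Slepian's inequality in the form given by J.-P.~Kahane \cite{Kah}.

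\begin{theorem}\label{slepian}
Let $F:\R^V\to\R$ be of class $C^2$, with bounded first and second derivatives. Suppose that $(g'(x,y)-g(x,y))\,\partial_x\partial_yF\geq0$ for all $x,y\in V$. Then
$$\E F(L_{\tau(c)})\leq\E F(L'_{\tau'(c)}),\qquad c>0.$$
In particular, if $g\leq g'$ with equality on the diagonal, then $L'_{\tau'(c)}\preceq L_{\tau(c)}$.
\end{theorem}

Take for $X'$ a Brownian motion, with $x'=g(x,x)/2$. By \eqref{maxp} we obtain $(Z_{g(x,x)/2},x\in V)\preceq L_{\tau(c)}$. Thus, among all local times with given marginals, the squared Bessel process is the most likely to stay below any barrier.

\section{Concentration of the maximum}\label{sconc}

We now state the main result. For a Green matrix $u$, put
$$M_\theta=\max_{x\in V}\psi_u^\theta(x),\qquad \mu=\mu(u)=\E M_1,\qquad\sigma^2=\max_{x\in V}u(x,x).$$
Note that $\mu\geq\sigma^2$.

\begin{theorem}\label{conc}
There is a universal constant $C$ such that, for every Green matrix and every $\theta>0$,
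$$\E|M_\theta-\mu|\leq C\Big(\theta+\frac1\theta\Big)\frac{\mu}{\log(2\mu/\sigma^2)}.$$
For fixed $\theta$ and along any sequence of Green matrices, $M_\theta/\mu\to1$ in probability if and only if $\mu/\sigma^2\to\infty$.
\end{theorem}

The criterion has the same form as D.~Aldous's criterion for cover times \cite{Ald}. It can be checked on a Gaussian vector, since Proposition~\ref{minors} determines $\mu$ within a factor of $2$. When $u$ is symmetric and $2\theta$ is an integer, the theorem follows from Gaussian concentration.

The process $Y$ of Theorem~\ref{first} is permanental of index one. Hence, for any sequence of such processes and of finite sets $V\subset(0,a]$, the ratio $\max_VY/\E\max_VY$ tends to one in probability if and only if $\E\max_VY/W(\max V)\to\infty$.

For general Markov processes we obtain a law of large numbers for the maximal local time. It also shows that, over a whole range of times, doubling the time does not change this maximum to first order.

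\begin{theorem}\label{plateau}
Consider a sequence of processes satisfying {\normalfont\textbf{(R)}}, with finite sets $V_n$, matrices $g_n$ and $\sigma_n^2=\max_x g_n(x,x)$. Suppose that $c_n/\sigma_n^2\to\infty$ and $c_n/\mu(g_n)\to0$. Then, for every fixed $t>0$,
$$\frac{\max_{x\in V_n}L^x_{\tau(tc_n)}}{\mu(g_n+c_n)}\longrightarrow1\quad\text{in probability}.$$
\end{theorem}

\begin{rem}\label{norms}
Gaussian concentration fails for norms of $\sqrt{\psi_u}$. Consider the chain made of $n$ directed paths $\Pi_1,\dots,\Pi_n$ from $0$ to $0$, each with $k$ further states, and with unit rates. Take $u=g+1$ on the union of the $\Pi_i\setminus\{0\}$, so that $\sigma^2=2$, and let
$$R=\max_{i\leq n}\Big(\frac1k\sum_{x\in\Pi_i\setminus\{0\}}\psi_u(x)\Big)^{1/2}.$$
If $\psi_u$ were replaced by $|\xi|^2$, with $\xi$ complex Gaussian of variances $\sigma^2$, the variance of $R$ would be at most $\sigma^2$.

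Here $g$ is triangular, so $\psi_g$ has independent standard exponential coordinates. By \eqref{iso}, as $k\to\infty$, $R^2$ converges in law to $1+\max_i\mathcal N_i$, where, given $\ee=t$, the $\mathcal N_i$ are independent Poisson variables with mean $t$. Their maximum is within $O(1)$, in probability, of the large root $\nu_n(t)$ of $t^\nu/\Gamma(\nu+1)=1/n$. By Stirling's formula, $\nu_n(t)-\nu_n(1)\sim\nu_n(1)\log t/\log\nu_n(1)$. So the fluctuations of $R$ are of order $\sqrt{\nu_n(1)}/\log\nu_n(1)$, which is unbounded.
\end{rem}

\section{Auxiliary results}\label{aux}

The first lemma contains the inversion formula and two companions. Under \textbf{(R)}, let $\capa(J)$ be the sum of the entries of $g_J^{-1}$, where $g_J$ is the restriction of $g$ to $J\neq\emptyset$. The vector $q=g_J^{-1}1$ is non-negative and $1=\sum_{y\in J}g(x,y)q_y$ for $x\in J$. By \eqref{maxp},
\begin{equation}\label{cap}
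\capa(J)\geq\sigma^{-2}.
\end{equation}

\begin{lemma}\label{inv}
Let $F:\R^V\to\R$ be smooth, with all derivatives of polynomial growth.
\begin{itemize}
\item[i)] If $w$ is admissible, then $F(0)=\sum_Jw[J]\,\E D_JF(\psi_w)$.
\item[ii)] If $u$ is a Green matrix, then
$\E\langle\psi_u^\theta,\nabla F(\psi_u^\theta)\rangle=-\theta\sum_J|J|\,u[J]\,\E D_JF(\psi_u^{\theta+1})$.
\item[iii)] Under {\normalfont\textbf{(R)}}, $N_0\big(F(0)-F(L_\zeta)\big)=\sum_{J\neq\emptyset}\capa(J)\,g[J]\,\E D_JF(\psi_g)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{inv}]
First take $F(\ell)=e^{-\langle\lambda,\ell\rangle}$ with $\lambda\geq0$, so that $D_JF=F\prod_{x\in J}\lambda_x$. Then i) reads $1=P_w/P_w$, and ii) is the derivative of $P_u(s\lambda)^{-\theta}$ at $s=1$.

For iii), put $\phi=N_0(1-e^{-\langle\lambda,L_\zeta\rangle})$. By the exponential formula, the left side of \eqref{iso} equals $1/(1+r\phi)$. Thus $\phi=(P_{g+r}-P_g)/(rP_g)$, and iii) follows from $(g+r)[J]=g[J](1+r\capa(J))$.

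All the measures involved are finite, once $N_0$ is restricted to $\{L_\zeta\neq0\}$, and they have moments of all orders. So the identities extend to imaginary $\lambda$ by analytic continuation. They then extend to compactly supported $F$ by Fourier inversion, and to general $F$ by a smooth cutoff and dominated convergence.
\end{proof}

The next lemma compares a Green matrix with its symmetric part. The left inequality is that of Ostrowski and Taussky \cite[Sec.~7.8]{HJ}.

\begin{lemma}\label{det}
If $u$ is a balanced Green matrix, then $S=(u+u^T)/2$ is positive definite, and
$$S[J]\leq u[J]\leq2^{|J|-1}S[J],\qquad J\neq\emptyset.$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{det}]
With $J'=V\setminus J$, the inverse of $u_J$ is $A_{JJ}-A_{JJ'}A_{J'J'}^{-1}A_{J'J}$, and $A_{J'J'}^{-1}\geq0$. This matrix is non-positive off the diagonal, and
$$u_J^{-1}p_J=(Ap)_J-A_{JJ'}A_{J'J'}^{-1}(Ap)_{J'}\geq0.$$
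The same holds for the transpose. So $u_J$ is a balanced Green matrix, and we may take $J=V$. Replacing $A$ by $\operatorname{diag}(p)A\operatorname{diag}(p)$, we may also take $p=1$.

Add a vertex $\partial$. Put $c_{xy}=-A(x,y)$ for $x\neq y$ in $V$, $c_{x\partial}=(A1)_x$ and $c_{\partial x}=(A^T1)_x$. All these weights are non-negative. For a spanning tree $T$ of $V\cup\{\partial\}$, let $T(x)$ be the neighbour of $x$ in the direction of $\partial$. The matrix-tree theorem, applied to $A+A^T$, $A$ and $A^T$, gives
\begin{align*}
\det(A+A^T)&=\sum_T\prod_{x\in V}(c_{xT(x)}+c_{T(x)x})\\
&\geq\sum_T\prod_{x\in V}c_{xT(x)}+\sum_T\prod_{x\in V}c_{T(x)x}=2\det A>0.
\end{align*}
The matrix $A+A^T$ is symmetric and diagonally dominant, so it is positive definite. Since $2S=u(A+A^T)u^T$, the matrix $S$ is positive definite and $\det(2S)\geq2\det u$.

Finally, $u=S^{1/2}(I+B)S^{1/2}$ with $B$ real and antisymmetric. The non-zero eigenvalues of $B$ come in conjugate imaginary pairs, so $\det(I+B)\geq1$.
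\end{proof}

The following estimate is the only place where Gaussian concentration is used. It is important that the bound does not depend on $\ell$.

\begin{lemma}\label{gauss}
Let $\xi,\xi'$ be independent complex Gaussian vectors with the same covariance. Suppose that $\E|\xi_x|^2\leq\sigma^2$ for all $x$ and that $\E\max|\xi|^2\leq\mu$, where $\mu\geq\sigma^2>0$. Then, for every $\ell\in\R^V$,
$$\E\max(\ell+|\xi|^2+|\xi'|^2)-\E\max(\ell+|\xi|^2)\leq17\mu\,(\sigma^2/\mu)^{1/6}.$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{gauss}]
Put $H(\xi)=\max(\ell+|\xi|^2)$, and write $\xi$ as a linear image of a standard real Gaussian vector. In these coordinates, the squared norm of the gradient of $|\xi_x|^2$ is $2\E[|\xi_x|^2]\,|\xi_x|^2$. The Gaussian Poincar\'e inequality therefore gives $\operatorname{Var}H(\xi)\leq2\sigma^2\mu$.

Let $\varepsilon=(\sigma^2/\mu)^{1/6}\leq1$, and let $\mathcal E$ be an $\varepsilon$-net of the unit sphere of $\mathbb C^2$ with at most $(3/\varepsilon)^4$ points. For $e\in\mathcal E$, the vector $\xi^e=e_1\xi+e_2\xi'$ has the law of $\xi$. For each $x$ there is an $e\in\mathcal E$ with $|\xi_x^e|^2\geq(1-2\varepsilon)(|\xi_x|^2+|\xi_x'|^2)$. Hence
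\begin{align*}
\E\max(\ell+|\xi|^2+|\xi'|^2)&\leq\E\max_{e\in\mathcal E}H(\xi^e)+4\varepsilon\mu\\
&\leq\E H(\xi)+\sqrt{|\mathcal E|\operatorname{Var}H(\xi)}+4\varepsilon\mu\\
&\leq\E H(\xi)+(9\sqrt2+4)\varepsilon\mu.\qedhere
\end{align*}
\end{proof}

Under \textbf{(R)}, the process $c\mapsto L_{\tau(c)}$ is compound Poisson, with generator
$$\mathcal Af(\ell)=N_0\big(f(\ell+L_\zeta)-f(\ell)\big).$$
The last lemma bounds this generator through a condition that is linear in $g$. In it, all functions are of class $C^1$ with bounded derivatives, and all inequalities are on $\R_+^V$.

\begin{lemma}\label{gen}
\begin{itemize}
\item[i)] Suppose that $f$ and $(m_y,y\in V)$ satisfy
$$\partial_xf+\sum_{y}g(x,y)\,\partial_xm_y\geq m_x,\qquad x\in V.$$
Then $\mathcal Af\geq\sum_ym_y$. This remains true if some points of $V$ are repeated.
\item[ii)] Let $U,U'$ be compound Poisson processes in $\R_+^V$ with integrable jumps and generators $\mathcal B,\mathcal B'$. If $\mathcal BF\leq\mathcal B'F$, then $\E F(U_c)\leq\E F(U'_c)$ for all $c>0$.
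\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{gen}]
Along an excursion,
$$m_y(\ell+L_t)=m_y(\ell)+\sum_x\int_0^t\partial_xm_y(\ell+L_s)\,dL_s^x.$$
Integrate against $dL_t^y$ and then against $N_0$. Since $N_0(L_\zeta^y)=1$, Fubini's theorem gives
$$N_0\int_0^\zeta m_y(\ell+L_t)\,dL_t^y=m_y(\ell)+\sum_xN_0\int_0^\zeta\partial_xm_y(\ell+L_s)(L_\zeta^y-L_s^y)\,dL_s^x.$$
The measure $dL_s^x$ is carried by the visits to $x$. By the strong Markov property we may thus replace $L_\zeta^y-L_s^y$ by $g(x,y)$. Summing over $y$,
\begin{align*}
\sum_ym_y(\ell)&=\sum_xN_0\int_0^\zeta\Big(m_x-\sum_yg(x,y)\partial_xm_y\Big)(\ell+L_s)\,dL_s^x\\
&\leq\sum_xN_0\int_0^\zeta\partial_xf(\ell+L_s)\,dL_s^x=\mathcal Af(\ell).
\end{align*}
For ii), take $U$ and $U'$ independent. The derivative of $s\mapsto\E F(U'_s+U_{c-s})$ is $\E[(\mathcal B'F-\mathcal BF)(U'_s+U_{c-s})]\geq0$.
\end{proof}

\section{Proofs}\label{proofs}

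We begin with the comparison principle.

\begin{proof}[Proof of Proposition~\ref{minors}]
Let $F$ be a test function. Apply Lemma~\ref{inv}~i) with the matrix $w$ to $F(\psi_v+\cdot)$, and with the matrix $v$ to $F(\psi_w+\cdot)$. Taking expectations and subtracting,
$$\E F(\psi_v)-\E F(\psi_w)=\sum_J(w[J]-v[J])\,\E D_JF(\psi_v+\psi_w)\geq0.$$
This proves i). Part ii) follows, since $S[J]\leq u[J]\leq(2S)[J]$ by Lemma~\ref{det}.
\end{proof}

For a SNLP, the principal minors can be computed exactly.

\begin{proof}[Proof of Theorem~\ref{first}]
Put $u(z,z')=W(z')-W(z'-z)$. By \cite[Cor.~8.8]{Kyp} and \textbf{(B)}, $u^T$ is the Green function of $X$ killed below zero. By duality, $u$ is the Green function of $a-X$ killed at $\tau_a^+$. So $u$ is a balanced Green matrix on any set $V=\{z_1<\dots<z_n\}\subset(0,a]$. Its symmetric part is the covariance required of $\xi$, which therefore exists.

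Put $z_0=0$, and subtract from each row of $u$ the preceding one. The entry $(i,j)$ becomes $W(z_j-z_{i-1})-W(z_j-z_i)$, which vanishes for $j<i$. Hence
\begin{equation}\label{product}
u[V]=\prod_{i=1}^nW(z_i-z_{i-1}),
\end{equation}
and the same formula holds for every subset of $V$.

We check that $Y\stackrel{(d)}{=}\psi_u$ on $V$; this can also be read from \cite{LZ}. Let $\phi_i=\E_{a-z_i}[e^{-\langle\lambda,Y\rangle}]$. The Feynman--Kac formula gives $(I+u\Lambda)\phi=1$. After the same row operations, the matrix of this system has $-1$ on the subdiagonal and zeros below it, and the right side becomes $(1,0,\dots,0)^T$. Cramer's rule then yields $\phi_n=1/P_u(\lambda)$. Started from $0$, the process reaches $a-z_n$ before any higher level. So $\phi_n$ is the Laplace transform of $Y$.

Proposition~\ref{minors}~ii) now gives $|\xi|^2\preceq Y\preceq2|\xi|^2$. Next, the determinant of the covariance of $\rho$ on $V$ is the product of the conditional variances of $\rho_{z_i}$ given $\rho_{z_1},\dots,\rho_{z_{i-1}}$. Each factor is at least the conditional variance given $(\beta_s,s\leq z_{i-1})$, which is
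$$\int_{z_{i-1}}^{z_i}W'(z_i-s)\,ds=W(z_i-z_{i-1}).$$
The same holds on all subsets of $V$. So $Y\preceq|\rho|^2$ by \eqref{product} and Proposition~\ref{minors}~i).

All three matrices have diagonal $W(z)$, which gives the marginals. Finally, $W\leq\widetilde W$ implies $Y\preceq\widetilde Y$ by \eqref{product}, and the converse follows from the marginals.
\end{proof}

The next two proofs concern the local times at $\tau(c)$.

\begin{proof}[Proof of Theorem~\ref{second}]
i) Let $S=(g+g^T)/2$. Lemma~\ref{det}, applied to $g+r$, gives for $J\neq\emptyset$
$$(S+r)[J]\leq(g+r)[J]\leq\tfrac12(2S+2r)[J]\leq(2S+r)[J].$$
The last step holds because $s\mapsto(2S+s)[J]$ is affine and non-negative at $s=0$. The law of $\xi$ is invariant under multiplication by a complex number of modulus one. Hence $\psi_{S+r}\stackrel{(d)}{=}|\xi+\sqrt\ee|^2$ and $\psi_{2S+r}\stackrel{(d)}{=}|\sqrt2\xi+\sqrt\ee|^2$. By Proposition~\ref{minors} and \eqref{iso},
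$$|\xi+\sqrt\ee|^2\preceq L_{\tau(\ee)}+\psi_g\preceq|\sqrt2\,\xi+\sqrt\ee|^2.$$
It remains to use $|\xi|^2\preceq\psi_g\preceq2|\xi|^2$.

ii) Let $F$ be a test function. By Lemma~\ref{inv}~iii), \eqref{cap} and Lemma~\ref{inv}~i),
$$-\mathcal AF(\ell)\geq\sigma^{-2}\sum_{J\neq\emptyset}g[J]\,\E D_JF(\ell+\psi_g)=\sigma^{-2}\big(F(\ell)-\E F(\ell+\psi_g)\big).$$
Thus $\mathcal AF\leq\mathcal B'F$, where $\mathcal B'$ generates the compound Poisson process with rate $\sigma^{-2}$ and jumps distributed as $\psi_g$. Lemma~\ref{gen}~ii) gives the second inequality. The first follows from $|\xi|^2\preceq\psi_g$.

iii) Let $F$ be a test function. For $s\geq0$ put $U^s=\frac12(\eta+s)_+^2$ and $f_s(\ell)=\E F(\ell+U^s)$. For $s>0$ put
$$m_y(\ell)=s^{-1}\E\big[(\eta_y+s)_+\,\partial_yF(\ell+U^s)\big].$$
Gaussian integration by parts and the inequality $\partial_xF\leq0$ give
$$\partial_xf_s+\sum_yK(x,y)\,\partial_xm_y=s^{-1}\E\big[(\eta_x+s)\,\partial_xF(\ell+U^s)\big]\geq m_x.$$
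Since $\partial_xm_y\geq0$ for $x\neq y$, the inequality persists with $g$ in place of $K$. By Lemma~\ref{gen}~i), $\mathcal Af_s\geq\sum_ym_y=s^{-1}\partial_sf_s$.

It follows that $t\mapsto\E f_{\sqrt{2(c-t)}}(L_{\tau(t)})$ has a non-negative derivative on $(0,c)$. It is continuous on $[0,c]$, so
$$\E F(U^{\sqrt{2c}})\leq\E F(L_{\tau(c)}+U^0)\leq\E F(L_{\tau(c)}).$$
Finally, $g(x,y)g(y,x)$ is the covariance of $\psi_g$, so the proposed $K$ is positive semidefinite. It has the diagonal of $g$, and $K\leq g$ by \eqref{maxp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{slepian}]
Put $m_y(\ell)=\E_y[\partial_yF(\ell+L_{T_0})]$. We have
$$F(\ell+L_{T_0})-F(\ell)=\sum_y\int_0^{T_0}\partial_yF(\ell+L_{T_0}-L_t)\,dL_t^y.$$
The strong Markov property, under $\PP_x$ and under $N_0$, therefore gives
$$\E_xF(\ell+L_{T_0})=F(\ell)+\sum_yg(x,y)m_y(\ell),\qquad\mathcal AF=\sum_ym_y.$$
Differentiate the first identity in $\ell_x$. As $\partial_xm_y(\ell)=\E_y[\partial_x\partial_yF(\ell+L_{T_0})]$, the hypothesis yields
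$$m_x=\partial_xF+\sum_yg(x,y)\,\partial_xm_y\leq\partial_xF+\sum_yg'(x,y)\,\partial_xm_y.$$
Lemma~\ref{gen}~i), applied to $X'$, gives $\mathcal A'F\geq\sum_ym_y=\mathcal AF$. We conclude by Lemma~\ref{gen}~ii). The last assertion holds because test functions satisfy $\partial_x\partial_yF\geq0$ for $x\neq y$.
\end{proof}

We turn to the main result. The inversion formula writes the increase of the expected maximum from index $\theta$ to index $\theta+1$ as a sum of non-negative terms, one for each set $J$. Large sets are controlled by Lemma~\ref{inv}~ii). Small sets are controlled by a Gaussian perturbation, which is then removed by convexity.

\begin{proof}[Proof of Theorem~\ref{conc}]
The laws involved depend only on the principal minors, so we may assume that $u$ is balanced. Write $\psi^\theta=\psi_u^\theta$, $\mu_\theta=\E M_\theta$ and $\kappa=\sigma^2/\mu\leq1$. Since $\psi^{\theta+\theta'}\stackrel{(d)}{=}\psi^\theta+\psi^{\theta'}$, the function $\theta\mapsto\mu_\theta$ is non-decreasing and subadditive. In particular $\mu_\theta\leq(1+\theta)\mu$.

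Let $\xi,\xi'$ be independent complex Gaussian vectors with covariance $S=(u+u^T)/2$. By Proposition~\ref{minors}, $\E\max|\xi|^2\leq\mu$. Put
$$G=\tfrac12|\xi|^2+\tfrac12|\xi'|^2,\qquad f(\theta)=\E\max(\psi^\theta+G).$$

\emph{Step 1: increments of $f$.} For $\beta>0$, let $\Phi(\ell)=\beta^{-1}\log\sum_xe^{\beta\ell_x}$. Then $0\leq\Phi-\max\leq\beta^{-1}\log|V|$, and $\nabla\Phi$ is a probability vector. For $J\neq\emptyset$,
$$-D_J\Phi=(|J|-1)!\,\beta^{|J|-1}\prod_{x\in J}\partial_x\Phi\geq0.$$
So the numbers $t_J=-\E D_J\Phi(\psi^{\theta+1}+G)$ are non-negative. We evaluate three weighted sums of them, over $J\neq\emptyset$.

First, Lemma~\ref{inv}~i), applied with $w=u$ to $\Phi(\psi^\theta+G+\cdot)$, gives
\begin{equation}\label{s1}
\sum_Ju[J]\,t_J=\E\Phi(\psi^{\theta+1}+G)-\E\Phi(\psi^\theta+G).
\end{equation}
Second, Lemma~\ref{inv}~ii), applied to $\Phi(G+\cdot)$, gives
\begin{equation}\label{s2}
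\sum_J|J|\,u[J]\,t_J=\frac1\theta\,\E\langle\psi^\theta,\nabla\Phi(\psi^\theta+G)\rangle\leq\frac{\mu_\theta}\theta.
\end{equation}
Third, apply Lemma~\ref{inv}~i) with $w=S/2$ to $\Phi(\psi^{\theta+1}+\frac12|\xi|^2+\cdot)$. Then use Lemma~\ref{gauss} conditionally on $\psi^{\theta+1}$, with $\ell=2\psi^{\theta+1}$. This gives
\begin{equation}\label{s3}
\begin{split}
\sum_J(S/2)[J]\,t_J&=\E\Phi(\psi^{\theta+1}+G)-\E\Phi(\psi^{\theta+1}+\tfrac12|\xi|^2)\\
&\leq9\mu\kappa^{1/6}+\beta^{-1}\log|V|.
\end{split}
\end{equation}

Fix a real number $k>0$. By Lemma~\ref{det}, $u[J]\leq4^{|J|}(S/2)[J]$. We bound the terms of \eqref{s1} with $|J|\leq k$ by \eqref{s3}, and those with $|J|>k$ by \eqref{s2}. Letting $\beta\to\infty$,
$$f(\theta+1)-f(\theta)\leq9\cdot4^k\mu\kappa^{1/6}+\frac{(1+\theta)\mu}{\theta k}.$$
Choose $k$ so that $4^k=(2/\kappa)^{1/12}$, and put $\delta=\mu/\log(2/\kappa)$. Since $\kappa^{1/12}\log(2/\kappa)$ is bounded on $(0,1]$, there is a universal $C_1$ such that
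\begin{equation}\label{s4}
f(\theta+1)-f(\theta)\leq C_1(1+\theta^{-1})\,\delta,\qquad\theta>0.
\end{equation}

\emph{Step 2: removal of $G$.} Let $U$ be an independent permanental vector of index two. By Proposition~\ref{minors}, $G\preceq\frac12U$. The convexity of the maximum then gives
$$f(\theta)\leq\E\max\big(\tfrac12\psi^\theta+\tfrac12(\psi^\theta+U)\big)\leq\tfrac12(\mu_\theta+\mu_{\theta+2}),$$
where the same vector $\psi^\theta$ appears twice. Also $f(\theta+2)\geq\mu_{\theta+2}$. Using \eqref{s4} twice,
\begin{equation}\label{s5}
\mu_{\theta+2}-\mu_\theta\leq2\big(f(\theta+2)-f(\theta)\big)\leq4C_1(1+\theta^{-1})\,\delta.
\end{equation}

\emph{Step 3: conclusion.} If $\theta\leq1$, the interval $[\theta,\theta+2]$ contains $1$ and $2\theta$. If $\theta>1$, the interval $[1,2\theta]$ is covered by $\lceil\theta\rceil$ consecutive intervals of length two starting at $1$. In both cases \eqref{s5} shows that $|\mu_\theta-\mu|$ and $\mu_{2\theta}-\mu_\theta$ are at most $C_2(\theta+\theta^{-1})\delta$, with $C_2$ universal.

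Let $M'_\theta$ be an independent copy of $M_\theta$. The maximum of the sum of the two underlying vectors is at least $M_\theta\vee M'_\theta$. Therefore
$$\E|M_\theta-\mu_\theta|\leq\E|M_\theta-M'_\theta|=2\big(\E[M_\theta\vee M'_\theta]-\mu_\theta\big)\leq2(\mu_{2\theta}-\mu_\theta).$$
This proves the inequality with $C=3C_2$, and hence the sufficiency of the criterion.

For necessity, $M_\theta$ is at least a coordinate distributed as $\sigma^2\Gamma_\theta$, where $\Gamma_\theta$ is a standard gamma variable of shape $\theta$. If $\mu/\sigma^2\leq B$ along a subsequence, then $\PP(M_\theta>2\mu)\geq\PP(\Gamma_\theta>2B)>0$ along it.
\end{proof}

It remains to transfer this result to local times.

\begin{proof}[Proof of Theorem~\ref{plateau}]
We drop the index $n$ and put $\bar\mu=\mu(g+c)$. Let $H(s)=\max(L_{\tau(s)}+\psi_g)$, which is non-decreasing in $s$, and let $\ee$ have mean $c$. By \eqref{iso}, $H(\ee)$ is distributed as $\max\psi_{g+c}$, so $\bar\mu\geq\mu(g)$. The diagonal of $g+c$ is at most $\sigma^2+c=o(\bar\mu)$. Theorem~\ref{conc} thus gives $H(\ee)/\bar\mu\to1$ in probability.

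For fixed $s>0$, the events $\{\ee>sc\}$ and $\{\ee<sc\}$ are independent of $H$, and their probabilities are positive and do not depend on $n$. By monotonicity, $H(sc)/\bar\mu\to1$ in probability.

The upper bound follows from $\max L_{\tau(tc)}\leq H(tc)$. For the lower bound, write $L_{\tau(tc)}$ as the sum of two independent copies of $L_{\tau(tc/2)}$, and apply Theorem~\ref{second}~ii) to one of them. For every $\varepsilon>0$ we obtain
$$\PP\big(\max L_{\tau(tc)}\leq(1-\varepsilon)\bar\mu\big)\leq e^{-tc/(2\sigma^2)}+\PP\big(H(tc/2)\leq(1-\varepsilon)\bar\mu\big),$$
and both terms tend to zero.
\end{proof}

\end{document}
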